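\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=30mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{THEOREM A}
\newtheorem*{corB}{COROLLARY B}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\zent}[1]{\mathbf{Z}(#1)}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

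\title[Real representations determined by dimension and type]{Groups whose non-abelian real irreducible representations are determined by dimension and type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Character degrees, Frobenius--Schur indicator, compact groups}
\subjclass[2020]{Primary 20C15; Secondary 22C05}

\begin{abstract}
We classify the finite groups, and more generally the compact groups, in which a non-linear irreducible character is determined up to complex conjugation by its degree and its Frobenius--Schur indicator.
\end{abstract}

\maketitle

\section{Introduction}

For which finite groups $G$ does no non-commutative simple algebra occur twice in the Wedderburn decomposition of $\RR G$? We settle this question, together with its analogue for compact groups.

The corresponding question over $\mathbb C$ was answered by Berkovich, Chillag and Herzog \cite{BCH}. The non-abelian examples are the extraspecial $2$-groups, the affine groups $\AGL_1(q)$, and the Frobenius group $C_3^2\rtimes Q_8$. Their theorem has been extended by allowing one pair of equal degrees \cite{B,BK}, and by allowing equal degrees for Galois conjugate characters \cite{DY}, the latter building on \cite{DNT}. The groups with at most two characters of each degree are found in \cite{M}.

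Over $\RR$, the simple summand belonging to $\chi\in\Irr(G)$ is described by the degree $\chi(1)$ and the Frobenius--Schur indicator $\nu(\chi)\in\{1,0,-1\}$. Breuer, Calegari, Dolfi, Navarro and Tiep \cite{BCDNT} studied the finite groups in which \emph{any} two irreducible characters with the same degree and indicator are equal or complex conjugate. They call this \emph{Hypothesis C}. By their Theorem~A, such a group is either a factor group of $C_2^3\rtimes(C_7\rtimes C_3)$, $C_3^2\rtimes\SL_2(3)$ or $C_5^2\rtimes \SL_2(3)$, or a member of
\[
\mathcal L=\{\mathsf A_8,\ \SL_3(2),\ \mathrm M_{11},\ \mathrm M_{22},\ \mathrm M_{23},\ \mathrm M_{24},\ \SU_3(3),\ \mathrm{McL},\ \mathrm{Th},\ \SL_2(8).3,\ \mathrm O_8^+(2).3\}.
\]
All these groups do satisfy Hypothesis C, as their character tables show.

Applied to the linear characters, Hypothesis C says that $|G:G'|$ is $1$ or $3$. This excludes every non-abelian group of \cite{BCH} except $\mathsf A_4$. We remove both the condition on the linear characters and the assumption that $G$ is finite. Several infinite families then appear, for which we need some notation.

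\begin{itemize}
\item $\cE$ consists of the central products $G=EY$ in which $E\cap Y=G'$ has order $2$, the group $E$ is an extraspecial $2$-group or has order $2$, and $Y$ is one of $C_2$, $C_4$, $C_6$, $M_{16}$, $C_4\rtimes C_4$, $C_4\rtimes C_8$. Here $M_{16}$ is the modular group of order $16$, and the last two groups are non-abelian.

\item $\cF$ consists of the groups $\FF_q\rtimes A$, where the abelian group $A$ acts through a non-trivial homomorphism $\pi\colon A\to\FF_q^\times$ with kernel of order $k$, and one of the following holds:
\begin{enumerate}[(F1)]
\item $\pi$ is onto and $k\in\{1,3\}$;
\item $\pi$ is onto, $q$ is odd, $A$ is cyclic and $k\in\{2,4\}$;
\item $\pi(A)$ is the group of squares, $q\equiv 3\pmod 4$ and $k=1$.
\end{enumerate}

\item $\cU$ consists of the unit groups $U(q,\sigma)$ of the rings $\FF_q[X;\sigma]/(X^3)$, where $Xa=a^\sigma X$, $q=2^n$ with $n\ge3$ odd, and $\sigma$ generates $\Aut(\FF_q)$. These are Frobenius groups of order $q^2(q-1)$ whose kernels are Suzuki $2$-groups.
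\end{itemize}
For odd prime powers $q_1,q_2$, put $T(q_1,q_2)=(\FF_{q_1}\times\FF_{q_2})\rtimes A$, where $A$ is the group of pairs in $\FF_{q_1}^\times\times\FF_{q_2}^\times$ whose entries are both squares or both non-squares. We write $3^{1+2}\rtimes C_8$ for the normalizer of a Sylow $3$-subgroup of $\SU_3(3)$. Finally, let
\[
X_1=C_3^2\rtimes Q_8,\qquad X_2=C_3\times X_1,\qquad X_3=C_5^2\rtimes(C_3\rtimes C_8),
\]
where $X_1$ and $X_3$ are sharply $2$-transitive. Compact groups are Hausdorff, and their representations are continuous.

\begin{thmA}
Let $G$ be a non-abelian compact group. The non-linear irreducible characters of $G$ are determined up to complex conjugation by their degrees and Frobenius--Schur indicators if and only if one of the following holds.
\begin{enumerate}[\rm(a)]
\item $G$ is finite and solvable, and is an extraspecial $3$-group, a member of $\cE$, $\cF$ or $\cU$, or one of the fifteen groups
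\begin{gather*}
SD_{16},\quad T(3,5),\quad T(3,9),\quad T(7,5),\quad T(7,9),\\
\AGL_1(\ZZ/9\ZZ),\quad \AGL_1(\FF_3[x]/(x^2)),\quad 3^{1+2}\rtimes C_8,\quad X_1,\quad X_2,\quad X_3,\\
\SL_2(3),\quad C_3^2\rtimes\SL_2(3),\quad C_5^2\rtimes\SL_2(3),\quad C_2^3\rtimes(C_7\rtimes C_3).
\end{gather*}
\item $G$ is finite and non-solvable, and belongs to $\mathcal L$.
\item $G$ is $\SO(3)$, $\SU(2)$, $\SO(3)\times C_3$ or $\SU(2)\times C_3$.
\end{enumerate}
\end{thmA}

Theorem A contains the main theorems of both \cite{BCH} and \cite{BCDNT}. Its hypothesis is not comparable with that of \cite{DY}, as $C_3\rtimes C_4$ and the dihedral group of order $10$ show. We use \cite{BCDNT}, and through it the classification of finite simple groups, for the finite groups with $|G:G'|\in\{1,3\}$ and for the reduction of (b) to that case. The rest of the proof needs no computer. The question raised in \cite{BCDNT} for arbitrary subfields of $\mathbb C$ is not addressed here.

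If only the dimensions of the real representations are recorded, the list becomes much shorter.

\begin{corB}
Let $G$ be a compact group. The inequivalent real irreducible representations of $G$ of dimension greater than $1$ have pairwise different dimensions if and only if $G$ is one of the following.
\begin{enumerate}[\rm(a)]
\item One of the twelve groups of \cite[Corollary B]{BCDNT}, or $\SO(3)$, $\SU(2)$ or $\SO(3)\times C_3$.
\item A group of exponent at most $2$, an extraspecial $2$-group, the central product of an extraspecial $2$-group with $C_4$, or one of $C_4$, $\mathsf S_3$, $SD_{16}$, $\AGL_1(5)$, $X_1$.
\end{enumerate}
In particular, exactly fifteen non-trivial compact groups, those in {\rm(a)}, have all their real irreducible representations of different dimensions.
\end{corB}

\section{Nilpotent groups}

We say that $G$ satisfies \textbf{\emph{Hypothesis N}} if any two non-linear irreducible characters of $G$ with the same degree and indicator are equal or complex conjugate. This property passes to factor groups. It allows, in each degree $d>1$, at most two real and at most two non-real irreducible characters. At most one of them is \emph{orthogonal}, that is, has indicator $1$. If $|G:G'|\in\{1,3\}$, then Hypotheses N and C are equivalent.

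Until Section~\ref{s:ns} all groups are finite. Our notation follows \cite{Is}, and we use the Clifford correspondence and Gallagher's theorem without comment.

\begin{lem}\label{l:two}
A $2$-group $G$ with $|G'|=2$ satisfies Hypothesis N if and only if $G\in\cE$.
\end{lem}

\begin{proof}
Write $G'=\gen z$ and $Z=\zent G$. Commutation makes $G/Z$ a symplectic space over $\FF_2$. Each $\mu\in\Irr(Z)$ with $\mu(z)=-1$ lies under a unique irreducible character of $G$. This character has degree $|G:Z|^{1/2}$ and is real exactly when $\mu$ is, and all non-linear characters arise in this way. We may therefore assume that $Z$ is $C_2$, $C_4$, $G'\times C_2$ or $G'\times C_4$. In the first two cases Hypothesis N holds. In the last two, it holds exactly when the two real non-linear characters have opposite indicators.

Squaring induces a linear map $\ell\colon G/Z\to Z/Z^2G'$, whose target has order at most $2$. Each coset in $\ker\ell$ contains an element with square in $G'$. Hence every non-degenerate subspace of $\ker\ell$ has the form $EZ/Z$, where $E\cap Z=G'$ and $E$ is extraspecial or equal to $G'$. If $\ell=0$, then $G=EZ$. This group lies in $\cE$ when $Z$ is cyclic. Otherwise it is $E\times C_2$ or $E\times C_4$, and the two indicators agree.

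Suppose that $\ell\neq0$. Write $\ker\ell=(aZ)^\perp$, where we may take $a^2\in G'$, and choose $b$ with $[a,b]=z$. Then $Z=\gen{b^2,z}$, and $G=EY$ is a central product with $Y=\gen{a,b}$. If $Z\cong C_4$, then $Y\cong M_{16}$. Otherwise the two real non-linear characters of $Y$ belong to the groups $Y/\gen{b^2}$ and $Y/\gen{b^2z}$ of order $8$. Both groups are dihedral if $a^2=1$, and exactly one is dihedral if $a^2=z$. Indicators are multiplicative in central products. So Hypothesis N holds exactly when $a^2=z$, that is, when $Y$ is $C_4\rtimes C_4$ or $C_4\rtimes C_8$.
\end{proof}

\begin{prop}\label{p:nil}
A non-abelian nilpotent group $G$ satisfies Hypothesis N if and only if $G$ is an extraspecial $3$-group, $G\in\cE$, or $G\cong SD_{16}$.
\end{prop}

\begin{proof}
Given Lemma~\ref{l:two}, the listed groups are easily seen to satisfy Hypothesis N. For the converse, write $G=P\times K$ with $P$ a non-abelian Sylow $p$-subgroup.

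\medskip
\textbf{(I)} Suppose that $p$ is odd or $K\ne1$. Let $Z\le P'\cap\zent P$ have order $p$, and let $1\ne\mu\in\Irr(Z)$. Two different members of $\Irr(P|\mu)$ give non-real characters of $G$ which are not complex conjugate. (If $p=2$, multiply them by a fixed non-principal linear character of $K$.) Their degrees therefore differ. Thus $|P:Z|=\sum_{\theta\in\Irr(P|\mu)}\theta(1)^2$ is a sum of distinct powers of $p^2$, and so the sum has only one term. It follows that $Z=\zent P$ and that $|P|$ is an odd power of $p$. The same would be true of $|P/Z|$ if $P/Z$ were non-abelian, so $P$ is extraspecial. Counting non-real characters now gives $p=3$ and $K=1$, or $p=2$ and $K\cong C_3$.

\medskip
\textbf{(II)} Suppose that $G$ is a $2$-group of class $2$ with $|G'|=4$. The abelianization of a $2$-group in $\cE$ is the product of a cyclic group and an elementary abelian group. It has exponent $8$ exactly when there are four non-linear characters; otherwise there are one or two. If $G'$ is cyclic, take $x,y$ with $[x,y]$ of order $4$. Then $x^2$ and $y^2$ generate a non-cyclic group modulo $\zent G$, contrary to the structure of $G/G'$.

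So $G'$ has three subgroups $M_i$ of order $2$. If $G/M_i$ has $n_i$ non-linear characters, of degree $d_i$, then $n_id_i^2=|G:G'|$. By the above, $n_i$ and $d_i$ do not depend on $i$. Hence $G$ has three real characters, or at least six characters, of one degree, a contradiction.

\medskip
\textbf{(III)} Suppose that $G$ is a $2$-group of class $3$ with $|G'|=4$. Put $M=[G',G]$, so that $\bar G=G/M\in\cE$. If $|\bar G:\zent{\bar G}|>4$, then for each $u\in G$ there are $x,y$ which commute with $u$ modulo $M$ and satisfy $G'=\gen{[x,y]}M$. The Hall--Witt identity gives $[x,y,u]=1$, so $G'$ is central, which is false. Hence $|\bar G:\zent{\bar G}|=4$.

If $\zent{\bar G}=\gen{\bar y}\cong C_4$, then $[y^2,g]=[y,g]^2=1$ for all $g$, and again $G'=\gen{y^2}M$ is central. If $\bar G=\gen{\bar a}\rtimes\gen{\bar b}$ is $C_4\rtimes C_4$ or $C_4\rtimes C_8$, then $a^b\in a^{-1}M$, so $b^2$ centralizes $a$. Then $\gen{a,b^2}M$ is abelian of index $2$, and $G$ has $3|G:G'|/4\ge6$ characters of degree $2$. Thus $|G|=16$. As $D_{16}$ and $Q_{16}$ have three real characters of degree $2$, we get $G\cong SD_{16}$.

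Finally, if $G$ is a $2$-group with $|G'|\ge8$, we may assume that $|G'|=8$. Then $G/M\cong SD_{16}$ for a central subgroup $M\le G'$ of order $2$. So $|G:G'|=4$, and $G$ is dihedral, semidihedral or quaternion \cite[III.11.9]{Hu}. But then $G/M$ is dihedral.
\end{proof}

\section{Groups with nilpotent derived subgroup}

Let $G=V\rtimes H$ with $V$ abelian, and let $\lambda\in V^*=\Irr(V)$. We write $H_\lambda$ and $H^*_\lambda$ for the stabilizers in $H$ of $\lambda$ and of $\{\lambda,\bar\lambda\}$. The orbit of $\lambda$ is called \emph{real} if it contains $\bar\lambda$. Extend $\lambda$ to $VH_\lambda$, trivially on $H_\lambda$. The irreducible characters of $G$ over $\lambda$ are the $\chi_{\lambda,\theta}=(\lambda\theta)^G$ with $\theta\in\Irr(H_\lambda)$. Summing $\chi_{\lambda,\theta}((vh)^2)$ first over $v\in V$, we find that
\begin{equation}\label{e:ind}
\nu(\chi_{\lambda,\theta})=\frac1{|H_\lambda|}\sum_{h\in H,\ \lambda^h=\bar\lambda}\theta(h^2).
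\end{equation}

\begin{lem}\label{l:orb}
Suppose that $G=V\rtimes H$ is solvable and satisfies Hypothesis N, where $V=[V,H]$ is abelian. Let $1\ne\lambda\in V^*$.
\begin{enumerate}[\rm(a)]
\item The real orbits of $H$ on $V^*$ have pairwise different lengths. There are at most two non-real orbits, and they are regular.
\item $|H_\lambda:H_\lambda'|\le4$.
\item The only possible subgroup of index $2$ in $H^*_\lambda$ is $H_\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
For linear $\theta$, the characters $\chi_{\lambda,\theta}$ all have degree $|H:H_\lambda|>1$, which gives (b). If the orbit of $\lambda$ is not real, these characters and their conjugates are $2|H_\lambda:H'_\lambda|$ different non-real characters. So $H_\lambda=1$, and there is room for only one pair of such orbits. If the orbit is real, then $\chi_{\lambda,1}$ is orthogonal by \eqref{e:ind}, and (a) follows. By \eqref{e:ind} again, $\chi_{\lambda,\theta}$ is orthogonal whenever $\theta$ is the restriction of a linear character of $H^*_\lambda$ of order $2$. Such a $\theta$ must therefore be principal, which gives (c).
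\end{proof}

\begin{lem}\label{l:top}
Let $G=V\rtimes H$, where $H$ is nilpotent and $V$ is an abelian non-central minimal normal subgroup. Then $G$ satisfies Hypothesis N if and only if $G\in\cF$ or $G$ is $X_1$ or $X_2$.
\end{lem}

\begin{proof}
Put $C=\cent HV$, and let $1\ne\lambda\in V^*$. Suppose first that $H$ is abelian. Then $V=\FF_q$, $H/C\le\FF_q^\times$ and $H_\lambda=C$. If $-1\notin H/C$, no non-trivial orbit is real, and Hypothesis N holds exactly when $C=1$ and there are two such orbits. This is (F3).

Assume that some $s\in H$ acts as $-1$. By Lemma~\ref{l:orb}, Hypothesis N requires $H/C=\FF_q^\times$ and $|C|\le4$. If $|C|$ is even, part (c) also requires $q$ to be odd and $H^*_\lambda$ to be cyclic. Then $C=\gen{s^2}\le\Phi(H)$, so $H$ is cyclic. Thus (F1) or (F2) holds. Conversely, by \eqref{e:ind} the indicator of $\chi_{\lambda,\theta}$ is $\theta(s^2)$ if $\theta^2=1$, and $0$ otherwise. So these conditions are sufficient.

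Now suppose that $H$ is non-abelian and that $G$ satisfies Hypothesis N. We apply Proposition~\ref{p:nil} to $H$. If $H$ is extraspecial of order $3^{2n+1}$, then $|H_\lambda|\le3$ by Lemma~\ref{l:orb}(b). Since $H/\zent H$ has no faithful irreducible module, $C=1$. As $H$ is not a Frobenius complement, some $H_\lambda$ is non-trivial. The corresponding orbit is real and has odd length, so $V$ is a $2$-group. Then all orbits are real, and $4^{3^n}\le|V|\le1+|H|+|H|/3=1+4\cdot9^n$, which is false.

Hence $H=P\times K$, where $P$ is a non-abelian $2$-group and $|K|\in\{1,3\}$. By Lemma~\ref{l:orb}(c), every $P^*_\lambda$ is cyclic. So $D=\cent PV<P$ and $|V|$ is odd. Let $sD$ be a central involution of $P/D$. Then $s$ acts as $-1$, so $P^*_\lambda=\gen s$ and $P_\lambda=\gen{s^2}$ for all $\lambda\ne1$. Thus $D=\gen{s^2}\le\Phi(P)$, and $P/D$ is non-cyclic and acts fixed-point-freely. It is therefore generalized quaternion, and so it is $Q_8$ by Proposition~\ref{p:nil}. In particular $P\not\cong SD_{16}$, whence $|P'|=2$ and $\gen s=P'\times D$. This forces $D=1$.

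Now $H/C$ is $Q_8$ or $Q_8\times C_3$, it acts fixed-point-freely, and all orbits are real. So $|V|=|H/C|+1$. The centralizer of $Q_8$ in $\GL_2(5)$ has order $4$, hence $|V|=9$ and $G$ is $X_1$ or $X_2$. Conversely, $X_1$ has just two non-linear characters, of degrees $2$ and $8$, so $X_1$ and $X_2$ satisfy Hypothesis N.
\end{proof}

Suppose that $G$ satisfies Hypothesis N, and that $G'$ is nilpotent but $G$ is not. Let $R$ be the nilpotent residual of $G$, and let $R/R_1$ be a chief factor. It is non-central and complemented, because $G/R_1$ is not nilpotent. So $G/R_1\in\cF$ by Lemma~\ref{l:top}, and therefore $R=G'$.

\begin{prop}\label{p:meta}
A non-nilpotent metabelian group $G$ satisfies Hypothesis N if and only if $G\in\cF$, or $G$ is one of the six groups $T(q_1,q_2)$ and $\AGL_1(\Lambda)$ with $q_1\in\{3,7\}$, $q_2\in\{5,9\}$ and $\Lambda\in\{\ZZ/9\ZZ,\ \FF_3[x]/(x^2)\}$.
\end{prop}

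\begin{proof}
Assume Hypothesis N. The abelian nilpotent residual $R=G'$ has a complement $A$, by \cite[VI.7.15]{Hu}. Submodules of $R^*$ correspond to factor groups of $G$. Since $\ZZ A$ is commutative, $R^*$ is a direct sum of modules each having one isomorphism type of composition factor. In particular, every composition factor is isomorphic to a submodule, and is described by Lemma~\ref{l:top}. We may assume that $R^*$ is not simple.

A submodule $W$ of type (F3) would contain two non-real orbits. All orbits outside $W$ would then be real, and as $|A|$ is odd, every element outside $W$ would have order $2$. This is impossible since $|W|$ is odd. So all composition factors have type (F1) or (F2).

Suppose that $R^*$ has length $2$. By Lemma~\ref{l:orb}(a), it is uniserial or the sum of two simple modules of different orders. Hence it is cyclic, and we identify it with the image $\Lambda$ of $\ZZ A$ in its endomorphism ring. The orbits of $A$ on $\Lambda^\times$ are the cosets of the image $\bar A$ of $A$, and they are real exactly when $-1\in\bar A$. So either $\bar A=\Lambda^\times$, or $A=\bar A$ has index $2$ in $\Lambda^\times$ and does not contain $-1$.

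If $\Lambda$ is local, with maximal ideal $\mathfrak m$ and residue field $\FF_q$, then the kernel of $A\to\FF_q^\times$ maps onto a subgroup of index at most $2$ in $1+\mathfrak m$. So $q$ divides $2k$, and (F1), (F2) leave only $q=k=3$. Thus $|\Lambda|=9$ and $G\cong\AGL_1(\Lambda)$.

Otherwise $\Lambda=\FF_{q_1}\times\FF_{q_2}$ with $q_1\ne q_2$. Write $|A|=k_i(q_i-1)$, so that $k_i\le4$. If $\bar A=\Lambda^\times$, then $q_1,q_2\in\{3,4,5\}$ and $G$ maps onto $\AGL_1(q_1)\times\AGL_1(q_2)$. One factor has a linear character of order $2$, and the other has a non-linear orthogonal character. This contradicts Hypothesis N. So $A$ is a subdirect product of index $2$ in $\Lambda^\times$, which means that the $q_i$ are odd and $G\cong T(q_1,q_2)$. Here $k_1=(q_2-1)/2$ and $k_2=(q_1-1)/2$, so $q_i\le9$. Also $q_1\not\equiv q_2\pmod4$, because $-1\notin A$. This gives the four stated pairs.

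If $R^*$ has length at least $3$, consider a submodule $\Lambda$ of length $2$. In the six cases just found, $|A|\ge4$ and $|\Lambda|\ge\frac32|A|$. Lemma~\ref{l:orb}(a),(b) then yields the contradiction
\[
\tfrac92|A|\le3|\Lambda|\le|R|\le1+|A|\left(3+\tfrac12+\tfrac13+\tfrac14\right).
\]

Conversely, $A$ is cyclic in each of the six groups, and the simple submodules of $R^*$ give factor groups in $\cF$ with different values of $q$. The remaining characters have degree $|A|$. There is one for $\AGL_1(\Lambda)$, and there is a complex conjugate pair for $T(q_1,q_2)$. Another character of degree $|A|$ occurs only if some $k_i=1$, and then it is unique and real. So Hypothesis N holds.
\end{proof}

In the next proof we use the Frobenius--Schur count \cite[Corollary 4.6]{Is} in the following form. If $\iota(G)$ is the number of involutions of $G$ and $M\trianglelefteq G$, then
\begin{equation}\label{e:count}
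\sum_{\chi\in\Irr(G),\ M\not\le\ker\chi}\nu(\chi)\chi(1)=\iota(G)-\iota(G/M).
\end{equation}
The analysis of commutator maps by eigenvalues follows the method of Higman \cite{Hi}. Frobenius groups whose kernels are Suzuki $2$-groups also appear in \cite{DY}.

\begin{prop}\label{p:class}
Let $G$ be a non-nilpotent group such that $R=G'$ is nilpotent and non-abelian. Then $G$ satisfies Hypothesis N if and only if $G\in\cU$, or $G$ is $\SL_2(3)$ or $3^{1+2}\rtimes C_8$.
\end{prop}

\begin{proof}
Assume Hypothesis N; the converse will be checked as the groups arise. Let $M\le R'$ be a minimal normal subgroup of $G$. It is a $p$-group and is central in $R$. Put $A=G/R$ and $B=\cent AM$, so that $B$ is the stabilizer of each $1\ne\mu\in M^*$. If $A$ is cyclic or $(|A|,|R|)=1$, then characters of $R$ extend to their inertia groups. Hence
\begin{equation}\label{e:B}
\begin{gathered}
\text{each $B$-invariant $\theta\in\Irr(R|\mu)$ lies under exactly $|B|$}\\
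\text{irreducible characters of $G$, all of degree $|A:B|\theta(1)$.}
\end{gathered}
\end{equation}
In the coprime case such a $\theta$ exists \cite[Theorem 13.28]{Is}, and we regard $A$ as a complement of $R$.

When $M=R'$, we view $\beta_\mu(x,y)=\mu([x,y])$ as an alternating form on $R/M$ with values in $\FF_p$. The members of $\Irr(R|\mu)$ correspond to the extensions of $\mu$ to the preimage $Z$ of its radical, and they all have degree $|R:Z|^{1/2}$.

\medskip
\textbf{(I)} Suppose that $M=R'$ and $G/M\in\cF$. Write $V=R/M=\FF_q$ with $q=p^n$. Then $(|A|,|R|)=1$ unless $p=k=3$, in which case $A$ is cyclic. In case (F3), both $n$ and $|G|$ are odd, so $\beta_\mu$ is degenerate. We obtain at least three non-real characters of one degree: directly if $B=1$, and from \eqref{e:B} if $B\ne1$. So $A$ maps onto $\FF_q^\times$.

A generator $\omega$ of $\FF_q^\times$ acts on the space of alternating forms on $V$ with the pairwise different eigenvalues $\omega^{p^a+p^b}$, $0\le a<b<n$. The simple submodules correspond to the Frobenius orbits of these eigenvalues. Hence, for some $1\le i\le n/2$, the forms $\beta_\mu$ are precisely the forms
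\begin{equation}\label{e:form}
\Tr\bigl(c(xy^{p^i}-x^{p^i}y)\bigr),\qquad c\in\FF_q .
\end{equation}
An element $u\in\FF_q^\times$ multiplies $c$ by $u^{1+p^i}$. So $|B|=kg$, where $g=\gcd(p^i+1,q-1)$.

If $p$ is odd, take $s\in A$ acting as $-1$ on $V$. Then $s\in B$, and since $s$ inverts $Z/M$, it fixes exactly one $\theta\in\Irr(R|\mu)$. This $\theta$ is $B$-invariant. So \eqref{e:B} applies for every $p$, and $kg\le4$.

If $i=n/2$, then $g=\sqrt q+1$. Thus $k=1$, $q\in\{4,9\}$ and $|M|=p$, so $G$ is $\SL_2(3)$ or $3^{1+2}\rtimes C_8$. The first group satisfies Hypothesis C. In the second, a generator of $A$ takes the canonical extension $\hat\theta\in\Irr(RB)$ of $\theta$ to its complex conjugate. So exactly two of the four characters $(\hat\theta\epsilon)^G$, $\epsilon\in\Irr(B)$, are real. These four characters have degree $6$. Since $\iota(G)=\iota(G/M)=9$, the two real ones have opposite indicators by \eqref{e:count}. The only other non-linear character has degree $8$, so Hypothesis N holds.

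Now let $i<n/2$. Then $|M|=q$, and $A$ has $g$ orbits on $M^*\smallsetminus\{1\}$. The radical of \eqref{e:form} is defined by $c^{p^i}x^{p^{2i}}=cx$, so it has order $1$ or $p^{\gcd(2i,n)}$. If $g\ge3$, two orbits give the same degree in \eqref{e:B}, and we get at least six characters of that degree. Hence $g\le2$. Put $e=\gcd(i,n)$. Then $n/e$ is odd, since otherwise $p^e+1$ would divide $g$. Thus $\gcd(2i,n)=e$, and as $p^e-1$ divides $p^i-1$, every radical has order $p^e$.

If $p$ is odd, then $g=2$, and \eqref{e:B} gives $4k$ characters of one degree. So $k=1$ and $B=\gen s$. If no element of $A$ inverts $M$, all four characters are non-real. If $u\in A$ inverts $M$, then $\theta^u=\bar\theta$ by uniqueness. The two extensions of $\theta$ to $RB$ take opposite odd integer values at $s$, so $u$ takes each of them to its complex conjugate. Then all four characters are real. Both alternatives contradict Hypothesis N.

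So $p=2$, $g=1$ and $n\ge3$. The eigenvalues of $\omega$ on the space of quadratic forms on $V$ are also pairwise different. Hence the quadratic forms induced on $V$ by $y\mapsto\mu(y^2)$, $y\in R$, are the forms $\Tr(cx^{1+\sigma})$, where $x^\sigma=x^{2^i}$. In other words, we can identify $M$ with $\FF_q$ so that squaring $V\to M$ is the bijection $x\mapsto x^{1+\sigma}$. For $\theta\in\Irr(R|\mu)$ it follows that
\[
\nu(\theta)=\frac{\theta(1)}q\sum_{x\in \FF_q}\mu(x^{1+\sigma})=0.
\]
As $|A|$ is odd, the characters of $G$ over $\theta$ are non-real too. Moreover $B$ centralizes $V$, and hence $R$. So the characters of $G$ over $\mu$ are $2^ek$ non-real characters of degree $(q-1)2^{(n-e)/2}$. Hypothesis N therefore holds exactly when $k=e=1$. The squaring map determines $R$. The action of $A$ on $V$ then determines $G$, because the kernel of $\Aut(R)\to\GL(V)$ is a $2$-group. Since $(1+aX+bX^2)^2=1+a^{1+\sigma}X^2$ in $U(q,\sigma)$, the groups obtained are exactly those of $\cU$.

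\medskip
\textbf{(II)} Suppose that $M=R'$ and that $G/M$ is one of the six groups of Proposition~\ref{p:meta}. The Sylow $p$-subgroup of $R/M$ is not cyclic, so $p=3$ and there are three cases. If $G/M\cong T(7,9)$, factoring out the normal subgroup of order $7$ gives a group as in (I) with $k=3$, and there is none. If $G/M\cong\AGL_1(\FF_3[x]/(x^2))$, then $R$ is extraspecial of order $27$, and $A\cong C_6$ acts on $R/M$ with determinant $1$. So \eqref{e:B} gives six characters of degree $3$.

Let $G/M\cong T(3,9)$. Here $A\cong C_8$, and $M$ is isomorphic to $\bigwedge^2\FF_9$ or to $\FF_3\otimes\FF_9$. In either case $\Irr(R|\mu)$ consists of three characters of degree $3$. In the first case $|B|=4$ and $Z/M=\FF_3$, so $B$ centralizes $Z$, and $G$ has twelve characters of degree $6$. In the second case $A$ acts regularly on $M^*\smallsetminus\{1\}$, so the sum \eqref{e:count} involves just three characters, each of degree $24$. But $\iota(G)-\iota(G/M)=81-9=3\cdot24$, so all three are orthogonal, a contradiction.

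\medskip
\textbf{(III)} It remains to exclude $M<R'$. Passing to a factor group, we may assume that $R'/M$ is a chief factor of $G$, so that $G/M$ is one of the groups found in (I). The case $R/M\cong Q_8$ is impossible by \cite[III.11.9]{Hu}.

Suppose that $G/M\cong3^{1+2}\rtimes C_8$. Since $R$ has two generators, $M=[R',R]$, and this is isomorphic to the simple module $(R'/M)\otimes(R/R')$ of order $9$. Again $A$ acts regularly on $M^*\smallsetminus\{1\}$. As $|R:M|=27$, the set $\Irr(R|\mu)$ consists of three characters of degree $3$. Also $\iota(G)-\iota(G/M)=81-9$, and we reach the same contradiction as at the end of (II).

Finally, let $G/M\cong U(q,\sigma)$. If $R$ has class $2$, then $R'$ is elementary abelian, and $R'=M\times M_1$ with $M_1\trianglelefteq G$ by Maschke's theorem. By (I), the groups $G/M$ and $G/M_1$ together provide four non-real characters of degree $(q-1)\sqrt{q/2}$. So $R$ has class $3$, $M=[R',R]$, and $R'$ is abelian. By \eqref{e:B} we have $|B|\le4$, while $q-1$ is prime to $6$. Hence $B=1$, $|M|=q$, and $A$ acts regularly on $M^*\smallsetminus\{1\}$.

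Identify $V=R/R'$ and $W=R'/M$ with $\FF_q$ as in (I), and write $x_j=x^{\sigma^j}$ for $j\in\ZZ/n\ZZ$. The pairing $\gamma_\mu(w,x)=\mu([w,x])$ on $W\times V$ has a unique expression $\sum_{j,l}c_{jl}w_jx_l$ with $c_{jl}\in\FF_q$. Every element of $R$ commutes with its square, so
\[
\sum_{j,l}c_{jl}\,x_jx_{j+1}x_l=0\qquad\text{for all }x\in\FF_q .
\]
Distinct homomorphisms $\FF_q^\times\to\FF_q^\times$ are linearly independent, so we must determine which of these monomials coincide. Those with $l\in\{j,j+1\}$ have the exponents $2^a(1+2^{i\pm1})$, $a\in\ZZ/n\ZZ$. These $2n$ residues modulo $q-1$ are distinct, because $n$ is odd and $i-1\not\equiv\pm(i+1)\pmod n$. They have at most two non-zero binary digits, and the other exponents have three. So the only repeated monomials are the $x_jx_{j+1}x_{j+2}$.

If $n=3$, these all equal the norm of $x$. Then $\gamma_\mu$, and hence $\mu$, is $A$-invariant, which is false. So $n\ge5$, and each repeated monomial occurs exactly twice. Since $\gamma_\mu$ takes values in $\FF_2$, we conclude that
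\[
\gamma_\mu(w,x)=\Tr\bigl(c(wx^{\sigma^2}+w^\sigma x)\bigr)
\]
for some $c\in\FF_q$. Every $c$ occurs, as $|M|=q$.

The eigenvalues of $\omega$ on $M$ are thus the conjugates of $\omega^{1+\sigma+\sigma^2}$, so $M\not\cong W$ as $A$-modules. The squaring homomorphism $W\to M$ is therefore trivial, and $R'$ is elementary abelian. The elements of $R\smallsetminus R'$ have order $4$ modulo $M$, so $\iota(G)-\iota(G/M)=q^2-q$. Now \eqref{e:count} becomes
\[
\sum_{\theta\in\Irr(R|\mu)}\nu(\theta^G)\theta(1)=q.
\]
Choose $\mu$ with $c=1$. Then $\gamma_\mu(1,x)=0$ for all $x$, so $\zent\theta>M$ and $\theta(1)<q$ for each $\theta$ in the sum. By Hypothesis N, the positive terms are distinct powers of $2$. Their sum is at most $q-1$, a contradiction.
\end{proof}

\section{Modules and the solvable groups}

The group $X_3$ satisfies Hypothesis N, since its characters are those of $C_3\rtimes C_8\in\cF$ and one of degree $24$. Hence so do all the groups in Theorem~A(a). To prove that the list is complete, we first examine their faithful modules.

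\begin{prop}\label{p:mod}
Let $H$ be one of the groups in Theorem~{\rm A(a)}, and let $V$ be a faithful irreducible $\FF_pH$-module. If $G=V\rtimes H$ satisfies Hypothesis N, then either $H$ is $\SL_2(3)$ or $C_7\rtimes C_3$, or $G$ is $X_1$ or $X_3$.
\end{prop}

\begin{proof}
If $|H:H'|=3$, then $G$ satisfies Hypothesis C, and we apply \cite[Theorem A]{BCDNT}. If $H$ is nilpotent, we apply Lemma~\ref{l:top}. Assume that neither holds. Note that $\mathbf O_p(H)=1$, and that a non-trivial normal subgroup of $H$ fixes no $1\ne\lambda\in V^*$.

If $H=\FF_q\rtimes A$ has type (F3), then $|A|\ge5$, and $A$ fixes some $\lambda\ne1$ by \cite[Theorem 15.16]{Is}. As $A$ is maximal in $H$, we get $H_\lambda=A$, contrary to Lemma~\ref{l:orb}(b).

Suppose that $H\in\cU$, or that $H\in\cF$ with $q$ even. Then $p$ is odd. Let $W$ be the center of the normal Sylow $2$-subgroup of $H$. It is elementary abelian and non-cyclic, and the nilpotent group $\cent HW$ is the stabilizer of each non-principal character of $W$. If $\lambda\in V^*$ is a common eigenvector for $W$, then $W\le H^*_\lambda\le\cent HW$. So $H^*_\lambda$ has at least three subgroups of index $2$, contrary to Lemma~\ref{l:orb}(c).

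In all remaining cases $H$ has a subgroup of index $2$. If $p=2$, some $H_\lambda=H^*_\lambda$ with $\lambda\ne1$ contains a Sylow $2$-subgroup of $H$, and this again contradicts Lemma~\ref{l:orb}(c). So $p$ is odd. Adding up orbit lengths (compare \cite[\S4]{M}), we get from Lemma~\ref{l:orb}(a) that
\begin{equation}\label{e:bound}
|V|\le2|H|+\sum_{d\,\mid\,|H|}d\le|H|(3+\ln|H|).
\end{equation}
On the other hand, Clifford's theorem, applied to the normal subgroup $W$ shown, gives the following lower bounds.
\[
\begin{array}{|l|c|c|c|}\hline
H&|H|&W&|V|\ge\\ \hline
T(3,5)&60&C_5&7^4\\
T(7,5)&420&C_{35}&3^{12}\\
T(3,9),\ T(7,9),\ X_1,\ X_2&\le1512&C_3^2&5^8\\
\AGL_1(\ZZ/9\ZZ),\ \AGL_1(\FF_3[x]/(x^2)),\ 3^{1+2}\rtimes C_8&\le216&\mathbf O_3(H)&5^6\\
X_3&600&C_5^2&3^{24}\\ \hline
\end{array}
\]
In the fourth row, $W$ is extraspecial of order $27$ and $H$ inverts its center. In the other rows, the exponent is the length of an orbit of linear characters of $W$. Each row contradicts \eqref{e:bound}.

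We are left with $H=\FF_q\rtimes A$ of order $kq(q-1)$, with $q$ odd. The center of $H$ has order $k$, and generates a field of endomorphisms of $V$, say of order $r$. Then $r$ is odd, $(r,q)=1$, $r\equiv1\pmod k$ and $|V|\ge r^{q-1}$. Now \eqref{e:bound} excludes $q\ge9$. It also excludes $q=7$, since $3^6>84(3+\ln84)$, and $r\ge5$ when $k\ge3$. For $q=5$ it forces $r=3$, and so $k\le2$.

If $k$ is even, then $H$ is $C_3\rtimes C_4$, $C_3\rtimes C_8$ or $C_5\rtimes C_8$. All subgroups of prime order are normal, so all non-trivial orbits are regular and real. Hence $|V|=|H|+1\in\{13,25,41\}$. As $V$ is not cyclic, $G\cong X_3$. If $k$ is odd and $q=3$, then a non-central involution fixes some $\lambda\ne1$. Its orbit is real by Lemma~\ref{l:orb}(a), so $4$ divides $|H^*_\lambda|$, which is impossible. If $k=1$ and $q=5$, the non-trivial orbits have length $5$, $10$ or $20$, and we get the contradiction $81\le|V|\le1+5+10+3\cdot20$.
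\end{proof}

\begin{thm}\label{t:solv}
A non-abelian solvable group $G$ that satisfies Hypothesis N is one of the groups in Theorem~{\rm A(a)}.
\end{thm}

\begin{proof}
We use induction on $|G|$. By Propositions~\ref{p:nil}, \ref{p:meta} and \ref{p:class}, we may assume that $G'$ is not nilpotent. By Gasch\"utz's theorem, $\mathbf F(G)/\Phi(G)$ is a faithful module for $G/\mathbf F(G)$ and a direct product of complemented chief factors. So $G$ maps onto a group $V\rtimes H$, where $H$ is non-abelian and acts faithfully and irreducibly on $V$. By induction, Proposition~\ref{p:mod} applies to this group.

If $H\cong\SL_2(3)$, then $G$ has a character of degree $2$ which is irreducible on $G'$. Its products with the linear characters are all different, so $|G:G'|\le4$. If $H\cong C_7\rtimes C_3$, let $\chi\in\Irr(H)$ have degree $3$. Since $\chi_{G'}$ is not real, Hypothesis N gives $\lambda\chi=\chi$ for every linear $\lambda\in\Irr(G)$. So $\lambda$ is a character of $H$. In both cases $|G:G'|=3$, and we are done by \cite[Theorem A]{BCDNT}.

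We may thus assume that $X_1$ or $X_3$ is a proper factor group of $G$. By induction, there is a minimal normal subgroup $M$ such that $G/M$ is $X_1$, $X_2$ or $X_3$. We show that $G\cong X_2$. Let $N/M$ be the minimal normal subgroup of $G/M$ of order $r^2$, where $r\in\{3,5\}$. Then $G/N$ is $Q_8$, $C_3\times Q_8$ or $C_3\rtimes C_8$.

First, $M\le\zent N$. Otherwise $r\nmid|M|$, and the normalizer $K$ of a Sylow $r$-subgroup of $N$ is a complement of $M$. Then $K/\cent KM$ is one of the $X_i$, and $G/\cent KM$ contradicts Proposition~\ref{p:mod}.

Next, $N$ is abelian. Otherwise it is extraspecial of order $r^3$, and $G$ acts on $M$ through its determinant on $N/M$. A character $\theta\in\Irr(N)$ of degree $r$ extends to its inertia group $I$, because the Sylow subgroups of $I/N$ have trivial Schur multiplier. If $r=3$, then $I=G$, and we get at least four non-real characters of degree $3$. If $r=5$, then $I/N\cong C_6$, since an element of order $8$ in $\GL_2(5)$ has determinant of order $4$. This gives six characters of degree $20$.

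The group $G/N$ has a unique subgroup $N_1/N$ of order $2$, and it inverts $N/M$. Let $S$ be a Sylow $2$-subgroup of $N_1$, and put $W=[\mathbf O_{2'}(N),S]$ and $L=\mathbf N_G(S)$. By coprime action and the Frattini argument, $G=W\rtimes L$. Since $WM=N$, either $W=N$ or $N=W\times M$.

If $W=N$, the unique involution of $L\cong G/N$ inverts $N$. So all orbits on $N^*$ are real, and the non-principal characters have stabilizers of order $1$ or $3$. By Lemma~\ref{l:orb}(a), $|N|\le1+24+8$. Hence $r=|M|=3$. But then the involution lies in $L'$ and centralizes $M$, a contradiction.

So $N=W\times M$, $M\le L$ and $L/M\cong G/N$. The stabilizer in $L$ of every $1\ne\lambda\in W^*$ is $C=\cent LW$. Here $|C:M|=3$ if $G/M\cong X_2$, and $C=M$ otherwise. If $r=5$, then $|M|\le4$ by Lemma~\ref{l:orb}(b). So $L$ has order $48$, $72$ or $96$, and maps onto $C_3\rtimes C_8$. No group in Theorem~A(a) has these properties, and this contradicts the inductive hypothesis.

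Thus $r=3$. If $L$ is not nilpotent, then $M$ is non-central and complemented in $L$, and Lemma~\ref{l:top} applied to $L$ gives $M\cong C_3^2$. Then $C$ is a non-cyclic $3$-group, contrary to Lemma~\ref{l:orb}(b). So $L$ is nilpotent, and Lemma~\ref{l:top} applied to $G$ gives $G\cong X_2$.
\end{proof}

\section{Non-solvable and infinite groups}\label{s:ns}

\begin{thm}\label{t:ns}
A finite non-solvable group $G$ that satisfies Hypothesis N belongs to $\mathcal L$.
\end{thm}

\begin{proof}
Let $S^n$ be a non-abelian chief factor of $G$, with $S$ simple. By \cite[Lemma 5.1]{BCDNT}, $\Aut(S)$ has a real representation whose restriction to $S$ is non-trivial and absolutely irreducible. Its $n$-th tensor power is a real representation of $\Aut(S)\wr\mathsf S_n$, and hence of $G$. The character $\chi$ of this representation is non-linear and irreducible on $G'$. As $\lambda$ runs over the linear characters of $G$, the characters $\lambda\chi$ are all different, and $\nu(\lambda\chi)=\nu(\lambda)$. So $|G:G'|\in\{1,3\}$, and \cite[Theorem A]{BCDNT} applies.
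\end{proof}

L\"ubeck \cite{L} showed that every simply connected simple group of rank at least $2$ has irreducible representations of equal degree which are not related by an automorphism. To our knowledge, such pairs were also found by A.~Huchala in unpublished work. We need pairs which are moreover trivial on the center and have the same indicator. The scaling of weights used below is not new, and neither are the coincidences of degrees in types $B_n$, $C_n$, $G_2$, $F_4$, $E_6$ and $E_8$; see \cite{L}.

\begin{lem}\label{l:lie}
No connected compact simple Lie group $S$ of adjoint type and rank at least $2$ satisfies Hypothesis N. Neither does the extension of the adjoint group of type $D_4$ by a triality automorphism.
\end{lem}

\begin{proof}
We use the coordinates and numbering of \cite{Bo}. The irreducible representations of $S$ correspond to the dominant weights $\lambda$ in the root lattice. The degree is $P(\lambda+\rho)/P(\rho)$, where $P$ is the product of the positive coroots, a homogeneous polynomial. Every self-dual irreducible representation of $S$ is orthogonal \cite[VIII, \S7.5]{Bo}. Outside types $A_n$, $D_{2m+1}$ and $E_6$, all representations are self-dual.

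\smallskip
\emph{Type $A_{n-1}$, $n\ge3$.} Here $\lambda+\rho$ is a set $X$ of $n$ integers, taken up to translation, with sum congruent to $n(n-1)/2$ modulo $n$. The dual representation corresponds to $-X$, and $P(X)$ is the product of the distances between the elements of $X$. Let $Y$ be $\{-4,1\}$ if $n$ is odd and $\{-4,0,1\}$ if $n$ is even, enlarged by pairs $\pm5,\pm6,\dots$ until $|Y|=n-1$. Then $\prod_{y\in Y}|y-2|=\prod_{y\in Y}|y+2|$. So $Y\cup\{2\}$ and $Y\cup\{-2\}$ have the same value of $P$, and both have odd sum. Multiply both sets by $n$ if $n$ is odd, and by $n/2$ if $n$ is even. The resulting sets satisfy the congruence. Together with their negatives, they give four different non-real characters of one degree.

\smallskip
\emph{Type $B_n$, $n\ge2$.} Take $\lambda+\rho=(3n-\frac52,\,y,\,n-\frac52,\dots,\frac12)$, with $y=3n-\frac72$ and with $y=3n-\frac92$. The ratio of the two degrees is
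\[
\frac{6n-6}{2(6n-7)}\cdot\frac{6n-7}{6n-9}\cdot\frac{4n-6}{2n-2}=1.
\]

\smallskip
\emph{Type $C_n$, $n\ge3$.} Compare $\lambda+\rho=(x,y,n-2,\dots,1)$ with $(x-1,y+1,n-2,\dots,1)$. Put $c=x+y$, $d=x-y-1$ and $h=2n-3$. The ratio of the degrees is
\[
\frac{(d+1)\bigl(c^2-(d+h)^2\bigr)}{(d-1)\bigl(c^2-(d-h)^2\bigr)},
\]
which equals $1$ if $c^2-(4n-5)d^2=h^2$. As $4n-5$ is not a square, the Pell equation $u^2-(4n-5)v^2=1$ has arbitrarily large solutions with $u$ odd and $v$ even. For a large one, $(c,d)=(hu,hv)$ gives two dominant weights. They lie in the root lattice because $c$ is odd.

\smallskip
\emph{Type $D_n$, $n\ge4$ even.} Take a dominant weight in the root lattice which is fixed by no non-trivial diagram automorphism. Its images give at least two orthogonal characters of one degree. For $n=4$ they give six, and these induce to two orthogonal irreducible characters of the extension by triality.

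\smallskip
\emph{Type $D_n$, $n\ge5$ odd.} Here $P(x)=\prod_{i<j}(x_i^2-x_j^2)$. The number $2\cdot5^{2n}$ has $n$ representations $x_i^2+y_i^2$ with $x_i>y_i>0$, and all $x_i,y_i$ are odd. Arrange the $x_i$ and the $y_i$ in decreasing order, to get vectors $x\ne y$. Then $P(x)=P(y)$, since $x_i^2-x_j^2=y_j^2-y_i^2$. For $\lambda+\rho$ take $x$ and $y$ if $n\equiv3\pmod4$, and $2x$ and $2y$ if $n\equiv1\pmod4$. The coordinate sums have the parity of $n(n-1)/2$, so both weights lie in the root lattice. Duality changes the sign of the last coordinate, so we get four non-real characters of one degree.

\smallskip
\emph{Exceptional types.} The following weights lie in the root lattice, and Weyl's formula gives the degrees shown.
\[
\begin{array}{|c|l|l|r|}\hline
G_2&3\omega_1&2\omega_2&77\\
F_4&\omega_1+\omega_4&2\omega_1&1053\\
E_6&3\omega_3+2\rho&6\omega_1+2\rho&351\cdot3^{36}\\
E_7&3\omega_1+\omega_4&\omega_5+5\omega_7&2\cdot3^4\cdot5\cdot11\cdot13\cdot17\cdot19^2\cdot23\\
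E_8&\omega_1+\omega_3&\omega_1+\omega_7+\omega_8&2^{17}\cdot5^3\cdot17\cdot31\\ \hline
\end{array}
\]
For $E_6$, the two representations and their duals are pairwise inequivalent.
\end{proof}

\begin{thm}\label{t:inf}
An infinite non-abelian compact group $G$ satisfies Hypothesis N if and only if it is one of the four groups in Theorem~{\rm A(c)}.
\end{thm}

\begin{proof}
The group $\SU(2)$ has exactly one irreducible character of each degree, so the four groups satisfy Hypothesis N.

Conversely, fix a non-linear $\chi\in\Irr(G)$. The linear characters $\lambda$ give at most four products $\lambda\chi$, and those with $\lambda\chi=\chi$ are constituents of $\chi\bar\chi$. So $G$ has at most $4\chi(1)^2$ linear characters. By Theorems~\ref{t:solv} and \ref{t:ns}, the finite continuous quotients of $G$ therefore have bounded order. Since $G$ is the inverse limit of its Lie quotients, one of these is infinite. Chains of proper surjections among the four groups have bounded length, so it suffices to treat the case where $G$ is a Lie group.

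Let $S$ be the identity component of $G$, and let $t=|G:S|$. The irreducible characters of $G/S'$ have degree at most $t$, so there are only finitely many of them. Hence $S$ is semisimple. For an adjoint simple group with $a$ positive roots and an odd integer $u\ge1$, the highest weight $(u-1)\rho$ gives a character of degree $u^a$. Suppose that $S/\zent S$ has two simple factors, with $a$ and $b$ positive roots. Taking $u=3^{jb}$ in the first and $u=3^{(m-j)a}$ in the second, for $0\le j\le m$, we get $m+1$ irreducible characters of $S$ of degree $D=3^{mab}$. An irreducible character of $G$ above one of them lies above at most $t$ of them, and its degree is one of $D,2D,\dots,tD$. Hence $m+1\le4t^2$ for all $m\ge1$, which is absurd.

So the Lie algebra $\mathfrak g$ of $G$ is simple, and the adjoint character of $G$ is orthogonal and irreducible on $S$. Multiplying it by linear characters, we see that $G/S$ has no subgroup of index $2$. The image of $G$ in $\Aut(\mathfrak g)$ is therefore the adjoint group, or its extension by triality. By Lemma~\ref{l:lie}, this image is $\SO(3)$.

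Thus $S$ is $\SO(3)$ or $\SU(2)$, and $G/\zent S=\SO(3)\times K$, where $K=\cent GS/\zent S$ is finite. Suppose that $\alpha,\beta\in\Irr(K)$ have odd degrees and the same indicator. Multiplying them by the characters of $\SO(3)$ of degrees $3\beta(1)$ and $3\alpha(1)$ respectively, we see that $\beta\in\{\alpha,\bar\alpha\}$. Real characters of odd degree are orthogonal, so $K$ has one or three irreducible characters of odd degree. Hence $|K|=\sum_\alpha\alpha(1)^2$ is odd. All degrees of $K$ are then odd, so $K$ has at most three classes, and $|K|\in\{1,3\}$. It follows that $\cent GS\cong\zent S\times K$ and $G\cong S\times K$.
\end{proof}

Theorems~\ref{t:solv}, \ref{t:ns} and \ref{t:inf} complete the proof of Theorem~A.

\begin{proof}[Proof of Corollary B]
The real irreducible representation belonging to $\chi$ has dimension $\chi(1)$ if $\nu(\chi)=1$, and $2\chi(1)$ otherwise. So the stated condition implies Hypothesis N, and allows at most two non-real linear characters. The abelianization of $G$ is therefore $C_3$, $C_4$, or a group of exponent at most $2$. This settles the abelian case. Among the groups in Theorem~A(c), only $\SU(2)\times C_3$ has a repeated dimension.

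Let $G$ be finite and non-abelian. If $|G:G'|\in\{1,3\}$, then \cite[Corollary B]{BCDNT} applies. Otherwise Theorem~A leaves the non-abelian groups in (b), together with $C_3\rtimes C_4$ and $T(3,5)$. The last two have two real irreducible representations of dimension $2$. An extraspecial $2$-group, or its central product with $C_4$, has only one real irreducible representation of dimension greater than $1$, and so does $\mathsf S_3$. For $SD_{16}$ and $\AGL_1(5)$ the dimensions greater than $1$ are $2,4$, and for $X_1$ they are $4,8$. Finally, every non-trivial group in (b) has at least two real representations of dimension $1$.
\end{proof}

\end{document}
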